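# Raman sideband compaction of ⁴⁰K atoms to Fermi degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an extension of degenerate Raman sideband cooling that also removes the entropy of the random occupation of lattice sites. Each cycle merges neighboring wells, applies an interaction-blockaded Raman pulse, and contracts the lattice by a factor of two. No imaging or single-site addressing is used. We solve the cycle for independent errors and find a vacancy floor that depends on neither the sample size nor the initial filling $p$. We also prove that filling $1-\delta$ can be reached, with only a fraction $\delta$ of the atoms lost, in $\log_2(1/p)+O(\delta^{-2})$ cycles, and that this scaling is optimal among local protocols. For a cloud of $10^7$ ⁴⁰K atoms, 13 ideal cycles give a peak phase space density of 0.998, compared with $1.5\times10^{-3}$ measured with sideband cooling alone, and an entropy below $k_B$ per atom. With 5% loss per cycle and imperfect cooling, the phase space density still exceeds 0.4. These are analytical predictions and have not been tested experimentally.

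## I. Introduction

Degenerate Fermi gases are normally prepared by evaporation, which takes seconds and discards most of the atoms. Laser cooling is faster, but it usually stops far from degeneracy. One of its most effective forms is degenerate Raman sideband cooling (dRSC), in which the lattice light couples Zeeman and vibrational levels while optical pumping removes the entropy [1,2]. Zohar *et al.* brought dRSC to fermionic ⁴⁰K [3]. They cooled about $10^7$ atoms to 1 μK, with 80% spin polarization and a phase space density (PSD) of up to $1.5\times10^{-3}$. Better cooling inside the wells can add little to this result, because most of the remaining entropy lies in which wells are occupied [4].

Compression between cooling stages removes part of that entropy. It has produced nearly half-filled lattices [5], Bose-Einstein condensates [6], and recently a single layer of fermionic ¹⁷¹Yb [7]. An exponential gain from repeated overlapping and optical pumping was proposed in Ref. [8]. Light-assisted pair loss normally limits the filling to one half, although light-assisted redistribution has now reached 70–80% in Cs [9]. Still higher filling is possible by imaging and sorting individual atoms [10].

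The works closest to ours use interactions in place of imaging. Tichy, Mølmer and Sherson proposed to suppress vacancies of bosons by repeated merging and vibrational filtering, which leaves a sparser lattice [11]. An orbital blockade was demonstrated in Ref. [12]. Norcia combined blockaded tunneling with ground-state cooling to move atoms into empty wells [13]. His protocol fills $M$ contiguous sites of a half-filled row in about $M$ steps, with a simulated vacancy floor proportional to $M$. As he notes, its blockade vanishes for spin-polarized fermions. Finally, Wili *et al.* proposed to expand an array by cyclic transfer between accordion lattices [14].

Here, we show that the dRSC coupling itself supplies a blockade for polarized fermions, and we combine it with the transfer of Ref. [14] run in reverse. The number of cycles is then logarithmic in the dilution, and both this number and the vacancy floor are independent of the sample size. We also determine, up to a constant, the extra cycles needed to avoid losing atoms, and we bound the final entropy of a cloud like that of Ref. [3].

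## II. Proposed experiment

The atoms are held in independent tubes along $\hat x$, on a square grid of spacing $a_\perp$. Two lattices act along the tubes: a short one of period $a$, and an accordion whose period varies between $2a$ and $a$. At period $2a$ they form cells of two wells [15], which we call A and B. We write $\downarrow$ and $\uparrow$ for $m_F=-9/2$ and $-7/2$ of the $F=9/2$ level. Initially, the wells are occupied independently, each by at most one $\downarrow$ atom in its vibrational ground state.

A basic cycle has five steps.

1. The short lattice is ramped off at a fixed tilt. Wells A and B become the levels $n=0$ and $n=1$ of one well. Polarized fermions have no $s$-wave interaction, so this map holds for any occupation.
2. A Raman pulse drives $|{\downarrow}1\rangle\to|{\uparrow}0\rangle$, unless $n=0$ is already occupied.
3. The well is split again, and dRSC returns all atoms to $|{\downarrow}0\rangle$.
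4. The B sublattice is emptied by a sublattice-selective removal, as in Ref. [16].
5. The short lattice is ramped off, and the accordion contracts to period $a$. It hands the atoms back to the short lattice and is reset.

Steps 1–3 act on the occupations of (A,B) as a *comparator*,

$$00\to00,\qquad 10\to10,\qquad 01\to10,\qquad 11\to11. \tag{1}$$

No well holds two atoms while the pumping light is on.

The pulse uses the coupling of dRSC, a vector light shift that is odd about the well center. In the rotating-wave approximation, a single atom obeys

$$H/\hbar=\omega\,\hat b^\dagger\hat b+\omega_Z F_z+g\,(\hat b F_+ +\hat b^\dagger F_-), \tag{2}$$

where $\omega$ is the trap frequency and $\omega_Z$ is the Zeeman splitting. The number of vibrational plus spin quanta is conserved, so the ten Zeeman levels reduce to closed systems:

- The state $|{\downarrow}0\rangle$ is uncoupled.
- The state $|{\downarrow}1\rangle$ couples only to $|{\uparrow}0\rangle$, with Rabi frequency $\Omega=6g$ and detuning $\Delta=\omega_Z-\omega$.
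- The pair $|{\downarrow}0,{\downarrow}1\rangle$ couples only to $|{\downarrow}0,{\uparrow}0\rangle$, with detuning $\Delta+U$.

The shift $U$ arises because the initial pair does not interact, whereas the final pair does. For an isotropic well, to first order in the scattering length $a_s$,

$$U=\sqrt{2/\pi}\;\omega\,a_s/\ell,\qquad \ell=\sqrt{\hbar/m\omega}.$$

With $\omega=2\pi\times140$ kHz, close to a trap frequency of Ref. [3], and $a_s\approx170a_0$ [17], we have $\ell=42.5$ nm and $U\approx2\pi\times23.6$ kHz. No Feshbach resonance is needed.

We choose $\Omega=\Omega_0\,\mathrm{sech}(t/\tau)$ and sweep the magnetic field so that $\Delta=\Delta_0+B\tanh(t/\tau)$. The exact two-level transition probability is [18]

$$P=\frac{\cosh\pi B\tau-\cos\big(\pi\tau\sqrt{\Omega_0^2-B^2}\big)}{\cosh\pi B\tau+\cosh\pi\Delta_0\tau}. \tag{3}$$

Take $B=U/2\le\Omega_0$, allow any static offset $|\Delta_0|\le U/4$, and set $w=\pi U\tau/4$. For a lone atom, Eq. (3) gives $1-P\le(1+\cosh w)/\cosh2w$. For a pair the offset is at least $3U/4$, so $P\le(1+\cosh2w)/\cosh3w$. Both errors are therefore at most

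$$e^{-w}(1+e^{-w})^2. \tag{4}$$

This is about $10^{-3}$ for $\tau=60$ μs, and it tolerates a 4% offset in $\omega$. The counter-rotating couplings omitted from Eq. (2) are detuned by $2\omega$, while $\Omega_0\approx0.1\omega$ suffices.

We include these corrections and all other imperfections through an error model. A cell with one atom yields an occupied well with probability $1-\alpha$. A cell with two atoms does so with probability $(1-\alpha)(1-\beta)$. Errors are independent between cells and cycles, and atoms do not hop to other cells. After cooling, an atom is in $|{\downarrow}0\rangle$ with probability $q$ and has entropy $s_0$, in units of $k_B$. Poorly cooled atoms can be discarded in step 4, so they contribute to $\alpha$.

The value $\beta=1$ describes a simpler cycle with no pulse, splitting or removal, in which light-assisted collisions eject both atoms of a merged pair. This version does not require good ground-state preparation.

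## III. Results

We define the peak PSD as the largest occupation of a single-particle state. For a nondegenerate thermal gas of peak density $\rho$, it equals $\rho\lambda_{\rm dB}^3$. After ordinary dRSC there is no coherence between wells, so the one-body density matrix is block diagonal and its eigenvalues cannot exceed the filling. A collisionless release preserves these eigenvalues. The four-beam lattice of Ref. [3] has one well per volume $\lambda^3/2$. Since $\lambda=767$ nm and $\lambda_{\rm dB}=276$ nm at 1 μK, even perfect cooling inside those wells could raise the PSD only by a factor $\lambda^3/2\lambda_{\rm dB}^3\approx11$.

**Filling.** We first calculate the filling after $R$ basic cycles. The two wells of a cell descend from disjoint sets of initial wells, so they are independent. Their fillings $f_1,f_2$ produce

$$f'=(1-\alpha)\left[f_1+f_2-(1+\beta)f_1f_2\right].$$

In terms of $y=(1+\beta)f$, the blockade error drops out:

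$$y'=(1-\alpha)(y_1+y_2-y_1y_2). \tag{5}$$

Let the initial fillings be $p_i\le1/2$. Consider a binary tree whose leaves are marked with probabilities $(1+\beta)p_i$ and whose other nodes are deleted with probability $\alpha$. Equation (5) is the recursion for the probability that the root is connected to a marked leaf. A connection requires a marked leaf, and the path from any one such leaf survives with probability $\kappa=(1-\alpha)^R$. Hence

$$\frac{\kappa\,y_0}{1+\beta}\le f\le\frac{y_0}{1+\beta},\qquad y_0=1-\prod_{i=1}^{2^R}\left[1-(1+\beta)p_i\right]. \tag{6}$$

For a uniform gas without errors, $f=1-(1-p)^{2^R}$. No sequence of $R$ layers of two-well operations can do better, even with arbitrary preset transport between layers. A final well depends on at most $2^R$ initial wells, and it is empty if they all are. With neighboring pairs on a fixed one-dimensional lattice, it depends on at most $2R$ wells. To go from $p=2.5\times10^{-3}$ to $f=0.99$, such a lattice needs more than 900 steps, whereas our scheme needs 11.

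In a uniform gas, later cycles also repair earlier losses. For $\alpha<1/2$, Eq. (5) has the fixed point

$$f_*=\frac{1-2\alpha}{(1-\alpha)(1+\beta)}. \tag{7}$$

With $u=f/f_*<1$ and $c=1-2\alpha$, the recursion reads $u'=u+cu(1-u)$. It follows that

$$\frac{u'}{1-u'}=\frac{u}{1-u}\left(1+\frac{c}{1-cu}\right)\ge2(1-\alpha)\frac{u}{1-u}.$$

Thus, for $p<f_*$, we have $1-f/f_*\le(f_*/p)\,[2(1-\alpha)]^{-R}$. The vacancy floor is about $\alpha+\beta$, regardless of $p$ and of the length of the sample.

**Compaction with vanishing loss.** Next, we show that the discarded fraction can be made arbitrarily small. Before emptying the B wells, we let their atoms try other cells. The long lattice is displaced by $a$, so that each B well faces the next A well. The comparator is repeated, with opposite tilts for merging and splitting so that A again ends on the left. As in a two-band Thouless pump [19], the B atoms advance by one cell per cycle relative to the A wells. Each stops in the first vacancy that it meets.

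We call a protocol *local* if each cycle applies stochastic maps that create no atoms to the occupations of disjoint neighboring pairs of wells. A cycle may also be *contracting*, in which case it replaces each pair by one well. Consider a long uniform tube with $p=2^{-K}$, $K\ge1$, and ideal operations. Let $R_{\min}$ be the fewest cycles with which a local protocol makes both the vacancy fraction and the lost fraction at most $\delta<1/2$. We prove that

$$K-1+\frac{1}{512\,\delta^2}\le R_{\min}\le K+\frac{15}{\delta^2}. \tag{8}$$

For the upper bound, fix an integer $k$ and use stages $m=K-1,\dots,0$. Stage $m$ consists of $k_m=\lceil k\,2^{-m/2}\rceil$ comparators separated by shifts, followed by one removal and one contraction. The total number of cycles is at most $K+3.42k$.

In stage $m$, cell $i$ descends from a block of initial wells that held $X_i$ atoms. The $X_i$ are independent and binomial, with mean $\nu=2^{-m}$ and $\langle X(X-1)\rangle\le\nu^2$. Let $J_i$ count the atoms that cross the downstream edge of this block during or before stage $m$. By Eq. (1), a block that has ever contained an atom retains one. Therefore

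$$J_i\le\max(J_{i-1}+X_i-1,\,0). \tag{9}$$

This inequality also holds if the stage is prolonged indefinitely.

Let $W_i$ obey Eq. (9) with equality and $W_0=0$. This is Lindley's queueing recursion [20]. Write $W_i+I=W_{i-1}+X_i$, where $I\in\{0,1\}$ and $IW_i=W_i$. Squaring, averaging and eliminating $\langle I\rangle$ gives

$$\langle W_i^2+W_i\rangle-\langle W_{i-1}^2+W_{i-1}\rangle=\langle X(X-1)\rangle-2(1-\nu)\langle W_{i-1}\rangle. \tag{10}$$

The left side is nonnegative, because $W_i$ is the largest of the sums $\sum_{l=j+1}^{i}(X_l-1)$ with $0\le j\le i$, and so increases in distribution with $i$. For $\nu\le1/2$, Eq. (10) then gives $\langle W_i\rangle\le\nu^2$. For $\nu=1$, summing it gives $\langle W_k\rangle\le\sqrt k$.

Now divide the tube into windows of $k_m$ cells. An atom that starts the stage in a window and is discarded has tried its own cell and all later cells of that window. In the prolonged stage it would cross the window's downstream edge. For $m\ge1$, we start the recursion at the upstream end of the tube and find that at most $\nu^2$ atoms per window are discarded on average. The blocks of a window initially held $k_m\nu$ atoms on average, so the lost fraction is at most $\nu/k_m\le2^{-m/2}/k$. These fractions sum to less than $2.42/k$.

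For $m=0$, we may delete the moving atoms that begin this stage upstream of the window. They reach every cell later than the atoms that begin inside, and cannot affect them. The inflow $J_0$ then comes only from earlier stages, and $\langle J_0\rangle\le1/4$ by the bound for $m=1$. Equation (9) gives $J_k\le J_0+W_k$, so this stage loses a fraction of at most $(\sqrt k+1/4)/k$.

The total lost fraction is thus below $k^{-1/2}+3/k$. It equals the vacancy fraction, since there was on average one initial atom per final well. The choice $k=\lceil4/\delta^2\rceil$ proves the upper bound.

For the lower bound, note that exactly $K$ cycles must be contracting. With fewer, the filling is at most $1/2$. With more, at least half of the atoms are lost. Each final well therefore corresponds to a block of $2^K$ initial wells. Contracting cycles act within blocks, and every other cycle spreads influence by at most one block.

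Set $r=R-K+1$ and take a window of $4r$ final wells. The net flow through either edge depends only on initial atoms within $r$ blocks of that edge. Number conservation in the window gives

$$N_{\rm lost}-N_{\rm vacant}=X+Y,$$

where $X$ is the initial atom number in the central $2r$ blocks and $Y$ is independent of $X$. Let $X'$ be an independent copy of $X$, and let $Z=X-X'$. Its variance is $v=4r(1-p)\ge2r$. Its fourth cumulant is at most $v$, so $\langle Z^4\rangle\le3v^2+v\le4v^2$. The triangle and Hölder inequalities give

$$\langle N_{\rm lost}+N_{\rm vacant}\rangle\ge\langle|X+Y|\rangle\ge\frac{\langle|Z|\rangle}{2}\ge\frac{v^{3/2}}{2\langle Z^4\rangle^{1/2}}\ge\frac{\sqrt{2r}}{4}.$$

Averaged over windows, the left side is at most $8r\delta$. Hence $r\ge1/(512\delta^2)$, which completes the proof of Eq. (8).

**A laser-cooled cloud.** Finally, we apply the basic cycle to a cloud with the atom number and radius reported in Ref. [3]. We model it as a Gaussian with $N=10^7$ and rms width $\sigma=0.5$ mm. This is conservative, since its peak density is well below that implied by the best reported PSD. For $a=0.5$ μm and $a_\perp=1$ μm, the peak filling is $2.5\times10^{-3}$. The central tube holds on average

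$$\mu_0=Na_\perp^2/2\pi\sigma^2=6.37$$

atoms. Thirteen cycles collect the range $|x|<4.1\sigma$ into a single plane.

We neglect the atoms outside this range and relative corrections of order $p$, and replace sums over tubes by integrals. A tube with mean atom number $\mu$ then has $y_0=1-e^{-(1+\beta)\mu}$. The number of tubes in the interval $d\mu$ is $(N/\mu_0)\,d\mu/\mu$. With $\tilde\mu=(1+\beta)\mu_0$, Eq. (6) gives

$$\mathrm{PSD}\ge\frac{q\kappa\,(1-e^{-\tilde\mu})}{1+\beta},\qquad \frac{N_f}{N}\ge\frac{\kappa\,\mathrm{Ein}(\tilde\mu)}{\tilde\mu}, \tag{11}$$

where $N_f$ is the final atom number and $\mathrm{Ein}(z)=\int_0^z(1-e^{-t})\,dt/t$.

The entropy of a final well is $h(f)+fs_0$, with $h(f)=-f\ln f-(1-f)\ln(1-f)$. Define

$$G(f)=\frac{h(f)}{f}=-\ln f+\sum_{j\ge2}\frac{1-f^{j-1}}{j(j-1)}.$$

Term by term, $G$ is decreasing and satisfies $G(\theta y)\le G(\theta)+G(y)$ for $\theta,y\in(0,1]$. By Eq. (6), $f=\theta y_0$ with $\kappa\le(1+\beta)\theta\le1$. Consequently,

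$$h(f)\le f\,G\!\left(\frac{\kappa}{1+\beta}\right)+\frac{h(y_0)}{1+\beta}.$$

The sum of $h(y_0)$ over tubes is at most $CN/\mu_0$, where

$$C=\int_0^\infty h(e^{-t})\frac{dt}{t}=1+\sum_{j\ge2}\frac{1}{j(j-1)}\int_0^\infty\frac{e^{-t}-e^{-jt}}{t}\,dt=1+\sum_{j\ge2}\frac{\ln j}{j(j-1)}\approx2.258.$$

Dividing by $N_f$ bounds the entropy per atom of the entire final sample:

$$s\le s_0+G\!\left(\frac{\kappa}{1+\beta}\right)+\frac{C}{\kappa\,\mathrm{Ein}(\tilde\mu)}. \tag{12}$$

Table I evaluates Eqs. (11) and (12). For illustration, we spread the cooling error equally over one spin state and three vibrational states, so that $s_0=h(q)+(1-q)\ln4$.

We also list $T/T_F$ for an ideal one-component Fermi gas with the same entropy in a three-dimensional harmonic trap. With $F_j=-\mathrm{Li}_j(-e^\xi)$, that gas has $s=4F_4/F_3-\xi$ and $T/T_F=(6F_3)^{-1/3}$. The values $\xi=10,\ 4.7,\ 0.9,\ 1$ give $s=0.94,\ 1.75,\ 3.50,\ 3.43$, and supply the four temperature bounds.

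**Table I.** Bounds after 13 cycles, for assumed error rates. In the first row, $s$ and $T/T_F$ are inferred from the measured PSD, without the spin entropy.

| Case | $\alpha$ | $\beta$ | $q$ | Peak PSD | Atoms ($10^6$) | $s$ | $T/T_F$ |
|---|---|---|---|---|---|---|---|
| Ref. [3] | – | – | – | 0.0015 | ≈10 | ≈10.5 | ≈4.8 |
| Ideal | 0 | 0 | 1 | ≥0.998 | ≥3.8 | ≤0.93 | ≤0.10 |
| Small errors | 0.01 | 0.1 | 0.99 | ≥0.78 | ≥3.1 | ≤1.73 | ≤0.19 |
| Larger errors | 0.05 | 0.1 | 0.95 | ≥0.44 | ≥1.8 | ≤3.50 | ≤0.44 |
| No pulse | 0.01 | 1 | 0.70 | ≥0.30 | ≥2.1 | ≤3.42 | ≤0.43 |

The error rates in the table are requirements on an apparatus, and the setup of Ref. [3] does not meet them. Its 22 ms lifetime during cooling corresponds to $\alpha\approx0.4$ in a 10 ms stage. Quantum gas microscopes hold atoms under Raman sideband cooling with only percent-level loss per second [7,21], but over much smaller areas. Millimeter-scale lattices with the required depth, uniformity and phase stability will need far more optical power than was used in Ref. [3].

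Two further questions lie outside our analysis. The first is photon reabsorption. Compaction never increases the column density along $\hat x$, but we have not calculated how reabsorption changes $\alpha$ and $q$, or whether it correlates the errors. The second is the release from the lattice. The listed $T/T_F$ expresses an entropy, and reaching that temperature in a harmonic trap would require a reversible transfer with collisions to thermalize the gas.

## IV. Summary and Outlook

We have shown how dRSC can be extended to remove the site entropy that limits its PSD. The degenerate Raman coupling and the background interaction of ⁴⁰K form a comparator for polarized fermions. Together with lattice contraction, it reaches filling $1-\delta$ with loss $\delta$ in $\log_2(1/p)+\Theta(\delta^{-2})$ cycles, the optimal scaling for local protocols. Within the stated error model, the cases in Table I raise the peak PSD of Ref. [3] by factors of 200 to more than 600, and leave millions of atoms at the entropy of a degenerate Fermi gas. A natural first test is a single cycle on a half-filled lattice. It would measure $\alpha$ and $\beta$, and ideally raise the filling from $1/2$ to $3/4$.
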